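\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Cp}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ti}{\tilde{\imath}}

\begin{document}

\title{The Finite Length Cost of an MMSE Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider inputs of length $n$ to the Gaussian channel whose minimum mean-square error (MMSE) is constrained at a signal-to-noise ratio (SNR) below that of the intended receiver. Bustin and Shamai found the maximum rate as $n\to\infty$. We show that at length $n$ the maximum mutual information per symbol falls short of their limit by $\sqrt{V\log n/n}+O(1/\sqrt{n\log n})$, with an explicit constant $V$. The converse rests on a stability theorem: every nearly optimal input is, quantitatively, a superposition. We extend the expansion to several constraints, and to codes with a prescribed maximal error probability, for which the next term is determined as well. Finally, we prove the conjecture that the optimal input for $n=1$ is discrete.
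\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{receiver} that cannot decode an interfering codeword may still estimate it and subtract the estimate. The power that remains is the minimum mean-square error (MMSE). Capacity achieving codes are as hard to estimate as Gaussian noise at every signal-to-noise ratio (SNR) below the one they were designed for. A transmitter that wants to leave less interference behind must therefore give up rate and use a ``bad'' code.

Bustin and Shamai \cite{BS} determined how much rate is lost when the length $n$ tends to infinity. Suppose that the input has unit power, that the intended receiver has SNR $s_1$, and that the MMSE per symbol at an SNR $s_0<s_1$ may not exceed $\beta/(1+\beta s_0)$. Their main theorem states that the maximum rate is
\begin{equation}\label{eq:limit}
\Cp_\infty=\frac12\log(1+\beta s_1)+\frac12\log\frac{1+s_0}{1+\beta s_0},
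\end{equation}
and that superposition coding attains it. They also treated $K$ constraints. As the main open problem they named the maximum mutual information per symbol, $\Cp_n$, at finite $n$. They also recorded Shamai's conjecture \cite{Shamai} that the optimal input for $n=1$ is discrete.

The finite length problem was taken up by Dytso \emph{et al.} In \cite{D1} they proved an upper bound on $\Cp_n$ that lies below $\Cp_\infty$ by $O(1/n)$, and they approximated $\Cp_1$ to within a doubly logarithmic gap by sums of a discrete and a Gaussian variable. In \cite{D2} they improved the converse through a bound on the MMSE in a phase transition region of width $O(1/\sqrt n)$, which gives a correction of at most that order. To our knowledge, the order of $\Cp_\infty-\Cp_n$ and the conjecture have both remained open.

A related line of work concerns the Gaussian broadcast channel at a fixed error probability. Tuninetti \emph{et al.} \cite{TSSD}, building on Scarlett and Tan \cite{ST}, computed the dispersion of spherical superposition codes. Tan \cite{Tan} recently proved a matching second-order converse. That theorem does not cover the present problem, for two reasons. An MMSE constrained input need not carry any message that the weaker receiver can decode. Moreover, the events that govern $\Cp_n$ turn out to have probability about $n^{-1/2}$, rather than a fixed probability.

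In this work we answer both questions. For $0<\beta<1$ we prove that
\begin{equation}\label{eq:intro}
\Cp_n=\Cp_\infty-\sqrt{\frac{V\log n}{n}}+O\Big(\frac1{\sqrt{n\log n}}\Big),
\qquad V=\Delta-\frac{\Delta^2}2,\quad \Delta=\frac1{1+\beta s_0}-\frac1{1+s_0}.
\end{equation}
Thus the MMSE constraint costs more, by a factor of order $\sqrt{\log n}$, than decoding with a fixed error probability does. The constant $V$ is the cloud center dispersion of \cite{TSSD}, and the direct part of (\ref{eq:intro}) adapts the codes of \cite{ST,TSSD}. The main contribution is the converse, which holds for every input distribution.

Several ideas in the converse come from earlier work. The Gaussian Poincar\'e inequality was applied to information densities by Polyanskiy and Verd\'u \cite{PV} and by Fong and Tan \cite{FT}. Tan's converse \cite{Tan} also separates an information density into an explicit fluctuation and a remainder of small conditional variance. There the auxiliary variable is built with the strong functional representation lemma. Here the cloud center is an explicit conditional expectation, obtained from a martingale indexed by the SNR. Martingales of this type were used for the stability of entropy inequalities by Eldan and Mikulincer \cite{EM}.

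Section \ref{sec:prelim} collects definitions and tools, and Section \ref{sec:problem} states the problem. One constraint is treated in Section \ref{sec:single}, several constraints in Section \ref{sec:multi}, and codes with a given error probability in Section \ref{sec:codes}. Section \ref{sec:scalar} proves the conjecture for $n=1$, and Section \ref{sec:concl} discusses what remains open.

\section{Preliminary Definitions and Results}\label{sec:prelim}

Logarithms are natural, $|\cdot|$ is the Euclidean norm, and $\|\xi\|=(\E|\xi|^2)^{1/2}$. The vector $N$ is standard Gaussian and $Q$ is the Gaussian tail function. The letter $C$ denotes a constant that may change from line to line. Such constants, and those in $O(\cdot)$, depend only on the fixed parameters of the problem, never on $n$ or on the input. We abbreviate
\[
\omega_n=\sqrt{n/\log n}.
\]

\subsection{The I-MMSE Approach}

Let $X\in\RR^n$ have finite second moment, let $B$ be an independent standard Brownian motion in $\RR^n$, and put $Y_t=tX+B_t$. Then $Y_t/\sqrt t$ is the channel output at SNR $t$. Furthermore, $Y_t$ is a sufficient statistic for $X$ given the path $(Y_r)_{r\le t}$. Write
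\[
\hat X_t=\E[X|Y_t],\qquad e_t=X-\hat X_t,\qquad m(t)=\tfrac1n\|e_t\|^2,\qquad I(t)=I(X;Y_t).
\]
The I-MMSE relationship \cite{GSV} is
\begin{equation}\label{eq:immse}
I(t)=\frac n2\int_0^t m(r)\dd r .
\end{equation}
We also need its pathwise form. For $t>0$ the information density is
\[
\imath_t=\ip{X}{Y_t}-\tfrac t2|X|^2-\log\Xi_t(Y_t),\qquad \Xi_t(y)=\E\, e^{\ip Xy-t|X|^2/2}.
\]
We have $\nabla\log\Xi_t(Y_t)=\hat X_t$. Hence, given $X$, $\imath_t$ is a smooth function of $B_t$ with gradient $e_t$. Since $\partial_t\Xi+\frac12\sum_k\partial_k^2\Xi=0$, It\^o's formula gives
\begin{equation}\label{eq:ito}
\mathrm d\imath_t=\tfrac12|e_t|^2\dd t+\ip{e_t}{\mathrm dB_t},\qquad t>0 .
\end{equation}

\subsection{Gaussian Inequalities}

We use four standard facts.

\emph{(G1) Poincar\'e and log-Sobolev inequalities} \cite{BGL}. For a continuously differentiable $f$,
\[
\operatorname{Var}f(N)\le\|\nabla f(N)\|^2,\qquad \operatorname{Ent}\big(f(N)^2\big)\le2\|\nabla f(N)\|^2,
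\]
where $\operatorname{Ent}(\xi)=\E[\xi\log\xi]-\E\xi\log\E\xi$.

\emph{(G2) Maximal correlation.} For $0\le s<t$ and square integrable vector valued $f,g$,
\[
\|f(B_s)-g(B_t)\|^2\ge(1-s/t)\,\|f(B_s)-\E f(B_s)\|^2 .
\]
Indeed, conditioning on $B_t$ multiplies the squared norm of the $k$th Hermite component of $f$ by $(s/t)^k$.

\emph{(G3) Talagrand's inequality} \cite{Tal}. If the law of $T$ has relative entropy $D$ with respect to that of $N$, there is a coupling with $\|T-N\|^2\le2D$.

\emph{(G4) Normal approximation.} For $g\in\RR^n$ and $\Delta>0$ let
\begin{equation}\label{eq:G}
G=\ip gN-\tfrac\Delta2(|N|^2-n),\qquad \sigma^2=\operatorname{Var}G=|g|^2+n\Delta^2/2 .
\end{equation}
There is an absolute constant $c_0$ such that, for all real $\theta$,
\[
|\PP(G\le-\theta\sigma)-Q(\theta)|\le\frac{c_0}{\sqrt n\,(1+|\theta|^3)} .
\]
To see this, rotate $g$ so that its coordinates are equal. Then $G$ is a sum of $n$ i.i.d.\ terms whose standardized third absolute moment is bounded by an absolute constant, and the claim is Nagaev's nonuniform Berry--Esseen bound \cite{Nag}.

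\subsection{The Mean of a Log-Likelihood Ratio}

A log-likelihood ratio is rarely very negative, so its mean must be large enough to absorb its fluctuations. All our converses use the following form of this principle.

\begin{lem}\label{lem:mean}
Let $F=\E[F|X]+G+R$, where $F$ and $G$ are integrable and $\E[G|X]=0$. Let $h(X)$ be integrable and $0<\eta<1$. Suppose that an event $\mathcal E$ satisfies
\[
\E[e^{-F}\one_{\mathcal E}]\le1,\qquad \PP\big(\mathcal E\cap\{G\le-h(X)\}\,\big|\,X\big)\ge\eta\quad\text{a.s.}
\]
Then
\begin{equation}\label{eq:mean}
\E F\ge\E h(X)-\log(1/\eta)-\sqrt{\|R\|^2/\eta}.
\end{equation}
If, given $X$, $R$ is a continuously differentiable function of a standard Gaussian vector $N$ independent of $X$, then $\|R\|^2$ may be replaced by $3\|\nabla_NR\|^2/\log(1/\eta)$.
\end{lem}

\begin{IEEEproof}
Using an independent uniform variable, choose an event $A\subset\mathcal E\cap\{G\le-h(X)\}$ with $\PP(A|X)=\eta$. Then $A$ is independent of $X$. By Jensen's inequality, $\E[F|A]\ge-\log\E[e^{-F}|A]\ge\log\eta$. On the other hand,
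\[
\E[F|A]\le\E F-\E h(X)+\sqrt{\E[R^2\one_A]/\eta}.
\]
This proves (\ref{eq:mean}). For the last claim, apply the entropy inequality $\E[\xi\phi]\le\operatorname{Ent}(\xi)+\E\xi\,\log\E e^\phi$ conditionally on $X$, with $\xi=R^2$ and $\phi=\one_A\log(1/\eta)$. Here $\E[e^\phi|X]\le2$ and $\E[R|X]=0$. So (G1) gives $\log(1/\eta)\,\E[R^2\one_A]\le(2+\log2)\|\nabla_NR\|^2$.
\end{IEEEproof}

\subsection{Superposition Coding}

Fix $K\ge1$ and parameters
\[
0=s_{-1}<s_0<\dots<s_K,\qquad 1=\beta_{-1}>\beta_0>\dots>\beta_{K-1}>\beta_K=0 .
\]
For $0\le i\le K$ define
\begin{equation}\label{eq:param}
a_i=\frac1{1+\beta_{i-1}s_i},\qquad b_i=\frac1{1+\beta_is_i},\qquad \Delta_i=b_i-a_i,\qquad V_i=\Delta_i-\frac{\Delta_i^2}2 .
\end{equation}
Note that $0<V_i<1/2$. From $s_i\beta_{i-1}a_i=1-a_i$ and $s_i\beta_ib_i=1-b_i$ we get
\begin{equation}\label{eq:alg}
s_i(a_i\beta_{i-1}-b_i\beta_i)=\Delta_i,\qquad
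s_i(a_i^2\beta_{i-1}-2a_ib_i\beta_i+b_i^2\beta_i)=\Delta_i-\Delta_i^2 .
\end{equation}
The limiting rate of a superposition code with $K+1$ layers is
\begin{equation}\label{eq:Cinf}
\Cp_\infty=\frac12\sum_{i=0}^K\log\frac{b_i}{a_i}=\frac12\sum_{j=-1}^{K-1}\log\frac{1+\beta_js_{j+1}}{1+\beta_js_j},
\end{equation}
which equals (\ref{eq:limit}) when $K=1$. At finite length, orthogonal spherical layers achieve the following.

\begin{thm}\label{thm:direct}
For all large $n$ there is an input with $|X|^2=n$ that satisfies
\begin{equation}\label{eq:constr}
m(s_i)\le\frac{\beta_i}{1+\beta_is_i},\qquad 0\le i<K,
\end{equation}
and has $I(s_K)\ge n\Cp_\infty-\sum_{i<K}\sqrt{V_i\,n\log n}-C\omega_n$. For fixed $\epsilon\in(0,1)$ there is also a code with $M$ codewords of squared norm $n$ whose uniform distribution satisfies (\ref{eq:constr}), whose maximal error probability at $s_K$ is at most $\epsilon$, and for which
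\[
\log M\ge n\Cp_\infty-\sum_{i=0}^{K-1}\sqrt{V_i\,n\log n}-\sqrt{nV_K}\,Q^{-1}(\epsilon)-C\omega_n .
\]
\end{thm}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\section{Problem Formulation}\label{sec:problem}

Call an input $X\in\RR^n$ \emph{admissible} if $\E|X|^2\le n$ and (\ref{eq:constr}) holds. The first quantity of interest is
\begin{equation}\label{eq:problem}
\Cp_n=\sup\big\{\tfrac1nI(s_K):X\text{ admissible}\big\}.
\end{equation}
For $K=1$ this is the max-I problem of \cite{D1}.

The second quantity is operational. A code is a set of $M$ points $x\in\RR^n$ with $|x|^2\le n$, together with a decoder at SNR $s_K$. Let $M^*(n,\epsilon)$ be the largest size of a code whose uniform distribution is admissible and in which every codeword is decoded correctly with probability at least $1-\epsilon$.

Our converses use only the average power, while Theorem \ref{thm:direct} meets the power constraint for every realization. All the expansions below therefore hold under either form of the power constraint. Subtracting $\E X$ does not increase the average power and changes nothing else, so in the converses we assume $\E X=0$.

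\section{Single MMSE Constraint}\label{sec:single}

\subsection{Main Results}

The first theorem sharpens \cite[Theorem 3]{BS}.

\begin{thm}\label{thm:single}
Let $K=1$, $0<s_0<s_1$ and $0<\beta_0<1$. Then
\[
\Cp_n=\Cp_\infty-\sqrt{\frac{V_0\log n}{n}}+O\Big(\frac1{\sqrt{n\log n}}\Big).
\]
\end{thm}

The second term does not depend on $s_1$. In the example $s_0=2$, $\beta_0=0.4$ of \cite{BS}, the loss is $\frac49\sqrt{\log n/n}$ nats to leading order. The two excluded values of $\beta_0$ are trivial. For $\beta_0=1$ the Gaussian input is optimal, and for $\beta_0=0$ only constant inputs are admissible.

Bustin and Shamai showed that an optimal code sequence has the same MMSE curve as a superposition code \cite[Theorem 4]{BS}. The next theorem finds the superposition in the input itself, at every length. We state it for a general SNR interval, since it will be applied to several.

\begin{thm}\label{thm:structure}
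Let $0\le s<s'$ and $0<\beta\le1$. Let $X\in\RR^n$ have finite second moment and satisfy $m(s)\le\beta/(1+\beta s)$. Define
\[
D=\frac n2\log\frac{1+\beta s'}{1+\beta s}-\big(I(s')-I(s)\big),
\]
\[
U_t=(1+\beta t)\hat X_t-\beta Y_t,\qquad u=\E[U_s|X],\qquad v=X-u .
\]
Then $D\ge0$, $\|v\|\le C\sqrt n$, and
\begin{align}
\|U_t-u\|^2&\le\frac{CD}{s'-t},\qquad s\le t<s',\label{eq:S1}\\
\E\big||v|^2-n\beta\big|&\le C\sqrt{n(1+D)},\label{eq:S2}\\
\E|\ip wv|&\le C\|w\|\sqrt{1+D}+C\sqrt n\,\big\|w-\E[w|Y_s]\big\|\label{eq:S3}
\end{align}
for every square integrable $w=w(X)\in\RR^n$. The constant $C$ depends only on $s$, $s'$ and $\beta$.
\end{thm}

For an admissible input and $[s,s']=[s_0,s_1]$, $D$ is at most $n\Cp_\infty-I(s_1)$. When this is $o(n)$, the theorem splits $X$ into a cloud center $u$ and a satellite $v$. By (\ref{eq:S1}), the weaker receiver recovers $u$ with squared error $o(n)$. By (\ref{eq:S2}), and by (\ref{eq:S3}) with $w=u$, the satellite has power close to $\beta$ and is nearly orthogonal to $u$. We prove this theorem first.

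\subsection{Proof of Theorem \ref{thm:structure}}

\begin{IEEEproof}
The definition of $U_t$ gives
\begin{equation}\label{eq:eU}
(1+\beta t)e_t=X-\beta B_t-U_t .
\end{equation}
Hence, for $r\le t$,
\[
(1+\beta t)e_t+(U_t-U_r)=(1+\beta r)e_r-\beta(B_t-B_r).
\]
The two terms on the left are orthogonal, because $U_t-U_r$ is a function of the observed path up to time $t$. The two terms on the right are independent and centered. Taking squared norms yields
\begin{equation}\label{eq:psi}
\|U_t-U_r\|^2=\psi(t)-\psi(r),\qquad \psi(t)=n(1+\beta t)^2\Big(\frac\beta{1+\beta t}-m(t)\Big).
\end{equation}
So $\psi$ is nondecreasing, and $\psi(s)\ge0$ by assumption. In particular
\begin{equation}\label{eq:scp}
m(t)\le\frac{\beta}{1+\beta t},\qquad t\ge s .
\end{equation}
This is the single crossing point property \cite{GWSV,BPPS}; see \cite{D2} for a related estimation theoretic proof. The identity (\ref{eq:psi}) measures the slack in it.

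By (\ref{eq:immse}), $D=\frac12\int_s^{s'}\psi(t)(1+\beta t)^{-2}\dd t\ge0$. Monotonicity of $\psi$ then gives
\[
\|U_t-U_s\|^2\le\psi(t)\le\frac{2(1+\beta s')^2D}{s'-t}.
\]
Given $X$, the vector $U_s$ is a function of $B_s$ and $U_t$ is a function of $B_t$. Applying (G2) conditionally on $X$, with $t=(s+s')/2$, gives $\|U_s-u\|^2\le CD$. Now (\ref{eq:S1}) follows from the triangle inequality. Clearly $D\le Cn$ and $\|e_s\|\le\sqrt n$. By (\ref{eq:eU}),
\begin{equation}\label{eq:v}
v-\beta B_s=(1+\beta s)e_s+(U_s-u),
\end{equation}
and therefore $\|v\|\le C\sqrt n$.

Next put $\tau=s'-s$, $d=\beta/(1+\beta s)$ and $B'=B_{s'}-B_s$, and consider the normalized innovation
\[
T=\frac{Y_{s'}-Y_s-\tau\hat X_s}{\sqrt{\tau(1+\tau d)}}=\frac{\tau e_s+B'}{\sqrt{\tau(1+\tau d)}} .
\]
We have $\|T\|^2\le n$ and $1+\tau d=(1+\beta s')/(1+\beta s)$. Since $I(s')-I(s)=I(X;Y_{s'}|Y_s)$, the conditional differential entropy of $T$ given $Y_s$ is $\frac n2\log(2\pi e)-D$. The conditional law of $T$ therefore has average relative entropy at most $D$ with respect to the standard Gaussian law. Apply (G3) given $Y_s$. As $\||N|-\sqrt n\|\le\sqrt2$, we obtain
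\[
\big\||T|-\sqrt n\big\|\le\sqrt2+\sqrt{2D},\qquad \|\ip{\nu}{T}\|\le1+\sqrt{2D}
\]
for every unit vector $\nu=\nu(Y_s)$. The increment $B'$ is independent of $(X,Y_s)$. So $2\tau\ip{e_s}{B'}+|B'|^2$ is within $C\sqrt n$ of $n\tau$ in $L^1$, and $\|\ip\nu{B'}\|=\sqrt\tau$. By the Cauchy--Schwarz inequality, for every $W=W(Y_s)$,
\begin{equation}\label{eq:econc}
\E\big||e_s|^2-nd\big|\le C\sqrt{n(1+D)},\qquad \E|\ip W{e_s}|\le C\|W\|\sqrt{1+D}.
\end{equation}

By (\ref{eq:v}) and (\ref{eq:econc}), $|v-\beta B_s|^2$ is within $C\sqrt{n(1+D)}$ of $(1+\beta s)^2nd=n\beta+n\beta^2s$ in $L^1$. Since $v$ is independent of $B_s$, it is also within $C\sqrt n$ of $|v|^2+n\beta^2s$. This proves (\ref{eq:S2}). Finally, with $W=\E[w|Y_s]$, (\ref{eq:v}) gives
\[
\ip wv=(1+\beta s)\big(\ip W{e_s}+\ip{w-W}{e_s}\big)+\beta\ip w{B_s}+\ip w{U_s-u}.
\]
The four inner products have $L^1$ norms at most $C\|w\|\sqrt{1+D}$, $\sqrt n\|w-W\|$, $\sqrt s\|w\|$ and $C\|w\|\sqrt D$, respectively. This proves (\ref{eq:S3}).
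\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:single}}\label{ssec:single}

\begin{IEEEproof}
Theorem \ref{thm:direct} gives the lower bound, so we prove the converse. Steps 1 and 2 are written for general $K$ and will be used again.

\emph{Step 1: The information density.} In the setting of Theorem \ref{thm:structure}, define for $t>0$
\begin{equation}\label{eq:H}
H_t=\frac{\ip v{B_t}-\frac\beta2(|B_t|^2-nt)}{1+\beta t},\qquad
\ti_t=\frac n2\log(1+\beta t)+\frac{t(|v|^2-n\beta)}{2(1+\beta t)}+H_t .
\end{equation}
Then $\E[H_t|X]=0$, and $\ti_t$ is the log-ratio of the densities $\mathcal N(tX,t\mathbf I)$ and $\mathcal N(tu,t(1+\beta t)\mathbf I)$ at $Y_t$. Given $X$, its gradient in $B_t$ is $\tilde e_t=(v-\beta B_t)/(1+\beta t)$. By (\ref{eq:eU}),
\begin{equation}\label{eq:ediff}
e_t-\tilde e_t=\frac{u-U_t}{1+\beta t}.
\end{equation}
Hence (G1) and (\ref{eq:S1}) give, for $t>0$ in $[s,s')$,
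\begin{equation}\label{eq:R}
\imath_t=\E[\imath_t|X]+H_t+R_t,\qquad \|R_t\|^2\le t\|\nabla_{B_t}R_t\|^2=t\|e_t-\tilde e_t\|^2\le\frac{CD}{s'-t}.
\end{equation}

\emph{Step 2: The dispersions.} Let $X$ be admissible and centered. For $-1\le j<K$, Theorem \ref{thm:structure} applies with $(s,s',\beta)=(s_j,s_{j+1},\beta_j)$. For $j=-1$ its hypothesis is the power constraint. Denote the resulting objects by $D_j$, $u_j$, $v_j$, $U^j_t$, $H^j_t$ and $\ti^{\,j}_t$. Then $u_{-1}=0$ and $v_{-1}=X$. Set also $v_K=0$ and $H^K=0$. By (\ref{eq:Cinf}), the total gap is
\begin{equation}\label{eq:Gamma}
\Gamma:=n\Cp_\infty-I(s_K)=\sum_{j=-1}^{K-1}D_j .
\end{equation}
For $0\le i\le K$ let $G_i=H^{i-1}_{s_i}-H^i_{s_i}$. By (\ref{eq:alg}), given $X$ it has the form (\ref{eq:G}) with
\[
N=B_{s_i}/\sqrt{s_i},\qquad \Delta=\Delta_i,\qquad g=\sqrt{s_i}\,(a_iv_{i-1}-b_iv_i).
\]
Let $\sigma_i(X)^2$ be its conditional variance. We claim that
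\begin{equation}\label{eq:sigma}
\E\big|\sigma_i(X)-\sqrt{nV_i}\big|\le C\sqrt{1+\Gamma}.
\end{equation}
For $i<K$, the vector $w=v_{i-1}-v_i=u_i-u_{i-1}$ has $\|w\|\le C\sqrt n$. By (\ref{eq:S1}) it is within $C\sqrt\Gamma$ in $L^2$ of $U^i_{s_i}-U^{i-1}_{s_{i-1}}$, which is a function of the observed path up to time $s_i$. By sufficiency, $\|w-\E[w|Y_{s_i}]\|\le C\sqrt\Gamma$. Now (\ref{eq:S2}) and (\ref{eq:S3}) show that
\[
|v_{i-1}|^2-n\beta_{i-1},\qquad |v_i|^2-n\beta_i,\qquad \ip{v_{i-1}}{v_i}-n\beta_i
\]
all have $L^1$ norm at most $C\sqrt{n(1+\Gamma)}$. This also holds for $i=K$, where the last two vanish. By (\ref{eq:alg}), $\E|\sigma_i^2-nV_i|\le C\sqrt{n(1+\Gamma)}$. Dividing by $\sigma_i+\sqrt{nV_i}\ge\sqrt{nV_i}$ gives (\ref{eq:sigma}).

\emph{Step 3: The converse for $K=1$.} We may assume $\Gamma\le\sqrt{n\log n}$, since otherwise there is nothing to prove. Let
\begin{equation}\label{eq:F0}
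F_0=\ti^{\,-1}_{s_0}-\imath_{s_0}.
\end{equation}
This is the log-ratio of the density of $Y_{s_0}$ and the density $\mathcal N(0,s_0(1+s_0)\mathbf I)$, evaluated at $Y_{s_0}$. Thus $\E e^{-F_0}=1$. The power constraint gives $\E F_0\le D_{-1}$. By (\ref{eq:H}) for $j=-1$ and (\ref{eq:R}) for $j=0$,
\[
F_0=\E[F_0|X]+G_0+R,\qquad \|R\|^2\le\|\nabla_NR\|^2\le CD_0 .
\]
Take $\theta=\sqrt{\log n}$ and $\eta=\frac14(n\log n)^{-1/2}$. We have $Q(\theta)\sim(2\pi n\log n)^{-1/2}$, and the error in (G4) is $o(\eta)$. Hence $\PP(G_0\le-\theta\sigma_0|X)\ge\eta$ for large $n$. Moreover, $\eta\log(1/\eta)$ is of order $1/\omega_n$. Apply the second form of Lemma \ref{lem:mean}, with $h=\theta\sigma_0$ and $\mathcal E$ the sure event. Together with (\ref{eq:sigma}) it gives
\[
D_{-1}\ge\sqrt{V_0\,n\log n}-C\sqrt{(1+\Gamma)\log n}-C\log n-C\sqrt{D_0\,\omega_n}.
\]
The second and third terms are $o(\omega_n)$, and $C\sqrt{D_0\omega_n}\le D_0+C^2\omega_n/4$. Therefore $\Gamma=D_{-1}+D_0\ge\sqrt{V_0\,n\log n}-O(\omega_n)$, as required.
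\end{IEEEproof}

\section{Multi-MMSE Constraints}\label{sec:multi}

\subsection{Main Results}

With several constraints the losses add. The following theorem sharpens \cite[Theorem 5]{BS}.

\begin{thm}\label{thm:multi}
For every $K\ge1$, with the notation of (\ref{eq:param}) and (\ref{eq:Cinf}),
\[
\Cp_n=\Cp_\infty-\Big(\sum_{i=0}^{K-1}\sqrt{V_i}\Big)\sqrt{\frac{\log n}n}+O\Big(\frac{\log\log n}{\sqrt{n\log n}}\Big).
\]
\end{thm}

The proof for one constraint does not extend directly. For $j\ge0$, the reference density in $\ti^{\,j}$ is centered at a function of $X$, so it does not define an output distribution. We replace it by a Gaussian prediction of the output from an output at a lower SNR. The errors of such a prediction are controlled after averaging over that SNR.

\begin{lem}\label{lem:J}
In the setting of Theorem \ref{thm:structure}, let $r_1<r_2$ be the points that trisect $[s,s']$. There is an integrable random variable $J$, determined by $X$ and $B$, with the following properties.
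\begin{enumerate}
\item $\E[f(X,Y_{s'})e^{-J}]\le1$ whenever $f\ge0$ and $\E f(X,y)\le1$ for all $y$.
\item $\E J\le I(r_1)+\frac n2\log\frac{1+\beta s'}{1+\beta r_1}\le I(s')+D$.
\item $J=\E[J|X]+H_{s'}+R$, where $\|R\|^2\le CD$.
\end{enumerate}
\end{lem}

\subsection{Proof of Lemma \ref{lem:J}}

\begin{IEEEproof}
For $r\in[r_1,r_2]$ let $\tau_r=s'-r$, $\lambda_r=(1+\beta r)/(1+\beta s')$ and $B'_r=B_{s'}-B_r$. Let $q_r(\cdot|Y_r)$ be the Gaussian density with mean $Y_r+\tau_r\hat X_r$ and covariance $(\tau_r/\lambda_r)\mathbf I$. Writing $p$ for the true densities, put
\[
\jmath_r=\log\frac{p(Y_r,Y_{s'}|X)}{p(Y_r)\,q_r(Y_{s'}|Y_r)}=\imath_r+\Lambda_r(e_r),
\]
where
\[
\Lambda_r(e)=\frac n2\log\frac1{\lambda_r}+\frac{\lambda_r\tau_r}2|e|^2+\lambda_r\ip e{B'_r}-\frac{\beta|B_r'|^2}{2(1+\beta s')} .
\]
Let $\mu(r)=\kappa/(\lambda_r\tau_r)$, where the constant $\kappa$ makes $\mu$ a probability density on $[r_1,r_2]$. Define $J=\int\mu(r)\jmath_r\dd r$. All integrals in this proof are over $[r_1,r_2]$.

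The expectation $\E[f(X,Y_{s'})e^{-\jmath_r}]$ equals the mean of $f$ when the outputs have density $p\,q_r$ and are independent of $X$. It is therefore at most $1$. Since $e^{-J}\le\int\mu(r)e^{-\jmath_r}\dd r$, property 1 follows.

By (\ref{eq:scp}), $\E\Lambda_r(e_r)\le\frac n2\log(1/\lambda_r)$. By (\ref{eq:scp}) and (\ref{eq:immse}), the function $I(r)+\frac n2\log(1/\lambda_r)$ is nonincreasing on $[s,s']$, and at $s$ it equals $I(s')+D$. This gives property 2.

For property 3, rewrite (\ref{eq:H}) as
\[
\ti_t=\frac n2\log(1+\beta t)+\frac{|v|^2}{2\beta}-\frac{|v-\beta B_t|^2}{2\beta(1+\beta t)} .
\]
Substituting $v-\beta B_{s'}=(1+\beta r)\tilde e_r-\beta B_r'$ shows that $\ti_{s'}=\ti_r+\Lambda_r(\tilde e_r)$. With $\rho_t=\imath_t-\ti_t$ we thus have
\[
\jmath_r-\ti_{s'}=\rho_r+\frac{\lambda_r\tau_r}2\big(|e_r|^2-|\tilde e_r|^2\big)+\lambda_r\ip{e_r-\tilde e_r}{B'_r}.
\]
It\^o's formula gives $\mathrm d\ti_t=\frac12|\tilde e_t|^2\dd t+\ip{\tilde e_t}{\mathrm dB_t}$. Subtracting this from (\ref{eq:ito}),
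\[
\tfrac12\big(|e_t|^2-|\tilde e_t|^2\big)\dd t=\mathrm d\rho_t-\ip{e_t-\tilde e_t}{\mathrm dB_t}.
\]
Because $\mu(r)\lambda_r\tau_r=\kappa$ is constant, the quadratic term integrates exactly:
\[
J-\ti_{s'}=\int\mu(r)\rho_r\dd r+\kappa(\rho_{r_2}-\rho_{r_1})-\kappa\int\ip{e_r-\tilde e_r}{\mathrm dB_r}+\int\mu(r)\lambda_r\ip{e_r-\tilde e_r}{B'_r}\dd r .
\]
We bound each term in the seminorm $\xi\mapsto\|\xi-\E[\xi|X]\|$, which is at most $\|\xi\|$. Since $\rho_r-\E[\rho_r|X]=R_r$, the first two terms are at most $C\sqrt D$ by (\ref{eq:R}). By (\ref{eq:ediff}) and (\ref{eq:S1}), $\|e_r-\tilde e_r\|\le C\sqrt D$ on $[r_1,r_2]$. The third term is then at most $C\sqrt D$ by the It\^o isometry. The same holds for the fourth, because $B_r'$ is independent of $e_r-\tilde e_r$. Finally, $\ti_{s'}-\E[\ti_{s'}|X]=H_{s'}$, and property 3 follows.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:multi}}

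\begin{IEEEproof}
By Theorem \ref{thm:direct}, only the converse remains. We use the notation of Section \ref{ssec:single}, and may assume $\Gamma\le K\sqrt{n\log n}$. Let $F_0$ be as in (\ref{eq:F0}). For $1\le i<K$ let $F_i=J-\imath_{s_i}$, where $J$ is given by Lemma \ref{lem:J} on $[s_{i-1},s_i]$ with $\beta=\beta_{i-1}$. Apply that lemma with $f=e^{\imath_{s_i}}$, and apply (\ref{eq:R}) on $[s_i,s_{i+1}]$ at $t=s_i$. For every $0\le i<K$ we obtain
\[
\E e^{-F_i}\le1,\qquad \E F_i\le D_{i-1},\qquad \big\|F_i-\E[F_i|X]-G_i\big\|^2\le C\Gamma .
\]
Take $\theta=\sqrt{\log n-4\log\log n}$ and $\eta=\frac14n^{-1/2}(\log n)^{3/2}$. By (G4), $\PP(G_i\le-\theta\sigma_i|X)\ge\eta$ for large $n$. Also $\sqrt{\Gamma/\eta}\le C\omega_n$. Lemma \ref{lem:mean} and (\ref{eq:sigma}) give
\[
D_{i-1}\ge\theta\sqrt{nV_i}-C\omega_n\ge\sqrt{V_i\,n\log n}-C\omega_n\log\log n .
\]
Sum over $0\le i<K$, and use (\ref{eq:Gamma}) and $D_{K-1}\ge0$.
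\end{IEEEproof}

\section{Finite Length Codes}\label{sec:codes}

We now require the intended receiver to decode. The remainders in Theorems \ref{thm:single} and \ref{thm:multi} are $o(1/\sqrt n)$, which is small enough to reveal the dependence on the error probability.

\begin{thm}\label{thm:codes}
For every $K\ge1$ and $0<\epsilon<1$,
\[
\log M^*(n,\epsilon)=n\Cp_\infty-\sum_{i=0}^{K-1}\sqrt{V_i\,n\log n}-\sqrt{nV_K}\,Q^{-1}(\epsilon)+O(\delta_n),
\]
where $\delta_n=\omega_n$ for $K=1$ and $\delta_n=\omega_n\log\log n$ for $K\ge2$. In both cases $\delta_n=o(\sqrt n)$.
\end{thm}

Here $V_K=\frac12\big(1-(1+\beta_{K-1}s_K)^{-2}\big)$ is the point-to-point dispersion \cite{PPV} at the SNR of the last layer alone.

\begin{IEEEproof}
The lower bound is Theorem \ref{thm:direct}. For the converse, let $X$ be uniform on a code, translated to have mean zero, and let $\mathcal E$ be the event of correct decoding. We may assume $\log M\ge n\Cp_\infty-K\sqrt{n\log n}$. The function $f(x,y)=M\one\{y\text{ is decoded as }x\}$ satisfies $\E f(X,y)\le1$ for all $y$.

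We first bound $\Gamma$, by an argument of the kind used in \cite{PV}. For $F=\imath_{s_K}-\log M$, a change of measure gives $\E[e^{-F}\one_{\mathcal E}]\le1$. By (G1), $\|F-\E[F|X]\|^2\le ns_Km(s_K)\le n$. Lemma \ref{lem:mean} with $G=h=0$ and $\eta=1-\epsilon$ yields $I(s_K)\ge\log M-C\sqrt n$. Hence $\Gamma\le C\sqrt{n\log n}$.

Now take $J$ from Lemma \ref{lem:J} on $[s_{K-1},s_K]$ with $\beta=\beta_{K-1}$, and let $F=J-\log M$. Then $\E[e^{-F}\one_{\mathcal E}]\le1$ and $\|F-\E[F|X]-G_K\|^2\le C\Gamma$. Put $\eta=n^{-1/6}$ and $\theta=Q^{-1}(\epsilon+2\eta)$. For large $n$, (G4) gives $\PP(G_K\le-\theta\sigma_K|X)\ge\epsilon+\eta$. The intersection of this event with $\mathcal E$ therefore has conditional probability at least $\eta$. By Lemma \ref{lem:mean} and (\ref{eq:sigma}),
\[
\log M\le\E J-\sqrt{nV_K}\,Q^{-1}(\epsilon)+O\big(n^{1/3}(\log n)^{1/4}\big).
\]
It remains to bound $\E J$. Apply Theorem \ref{thm:single} or \ref{thm:multi} with $r_1>s_{K-1}$ in place of $s_K$, which leaves $V_0,\dots,V_{K-1}$ unchanged. With property 2 of Lemma \ref{lem:J} this gives
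\[
\E J\le I(r_1)+\frac n2\log\frac{1+\beta_{K-1}s_K}{1+\beta_{K-1}r_1}\le n\Cp_\infty-\sum_{i=0}^{K-1}\sqrt{V_i\,n\log n}+O(\delta_n).
\]
Combining the two displays proves the converse.
\end{IEEEproof}

\section{Inputs of Length One}\label{sec:scalar}

We turn to the conjecture of \cite{Shamai}, restated in \cite{BS,D1}.

\begin{thm}\label{thm:discrete}
Let $n=K=1$, $0<s_0<s_1$ and $0<\beta=\beta_0<1$. The supremum in (\ref{eq:problem}) is attained. Every maximizer is discrete, and its support has finitely many points in each bounded interval.
\end{thm}

The proof follows the analyticity method of Smith \cite{Smith}, with two additions. The MMSE constraint is not convex, so we linearize it by freezing the estimator. The resulting cost function is unknown, but it has been smoothed by more noise than the intended receiver sees, and this suffices.

\begin{IEEEproof}
\emph{Step 1: Existence.} The laws with $\E X^2\le1$ form a weakly compact set. For Gaussian noise and $t>0$, $m(t)$ is weakly continuous in the input law \cite{WV}. By (\ref{eq:immse}) and dominated convergence, $I(s_1)$ is weakly continuous on this set. Hence a maximizer exists. Let $P$ be any maximizer and let $X\sim P$.

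\emph{Step 2: $P$ is not Gaussian.} An admissible Gaussian input has variance at most $\beta$, so its mutual information is at most $\frac12\log(1+\beta s_1)$. Compare it with a mixed input of the type used in \cite{D1},
\[
X'=\sqrt{\beta-\alpha}\,N'+\alpha^{-1/4}\xi ,
\]
where $N'$ is standard Gaussian, $\xi$ is an independent Bernoulli($\alpha$) variable, and $\alpha\downarrow0$. Its power tends to $\beta<1$. At either SNR, a threshold test recovers $\xi$ with error probability $O(e^{-c/\sqrt\alpha})$ for some $c>0$. Using this test and then estimating the Gaussian part linearly shows that the MMSE at $s_0$ is at most $\frac{\beta-\alpha}{1+(\beta-\alpha)s_0}+o(\alpha)$. So $X'$ is admissible for small $\alpha$. By the chain rule and Fano's inequality, its mutual information at $s_1$ is at least
\[
\tfrac12\log\big(1+(\beta-\alpha)s_1\big)+\alpha\log(1/\alpha)-o(\alpha).
\]
This exceeds $\frac12\log(1+\beta s_1)$ for small $\alpha$.

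\emph{Step 3: Optimality conditions.} Write $S_th(x)=\E h(x+\sqrt tN)$. If $h$ is continuous with polynomial growth and $t>0$, then $S_th$ extends to an entire function, and $S_th$ and its derivative have polynomial growth on $\RR$. Moreover, $S_th=0$ implies $h=0$, by uniqueness of the two-sided Laplace transform.

Let $t_j=1/s_j$, and let $p_j$ be the density of $Z_j=X+\sqrt{t_j}N$. Jensen's inequality gives
\[
\exp\big(-\E(z-X)^2/(2t_j)\big)\le\sqrt{2\pi t_j}\,p_j(z)\le1 .
\]
So $\log p_1$ has at most quadratic growth. Let $k(z)=\E[X|Z_0=z]-z$. Again by Jensen's inequality,
\[
e^{k(z)^2/(2t_0)}\le\E\big[e^{(X-z)^2/(2t_0)}\,\big|\,Z_0=z\big]=\frac1{\sqrt{2\pi t_0}\,p_0(z)},
\]
so $k$ has at most linear growth. At the input point $x$, the estimator $z\mapsto z+k(z)$ has risk
\[
L(x)=\E\big(k(x+\sqrt{t_0}N)+\sqrt{t_0}N\big)^2=S_{t_0}(k^2)(x)+2t_0(S_{t_0}k)'(x)+t_0 ,
\]
which has at most quadratic growth. Since $t_0>t_1$, we can write
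\begin{equation}\label{eq:ell}
L=S_{t_1}\ell,\qquad \ell=S_{t_0-t_1}(k^2)+2t_0(S_{t_0-t_1}k)'+t_0 ,
\end{equation}
and $\ell$ extends to an entire function.

For a law $P'$ with finite second moment, let $\mathcal I(P')$ be its mutual information at $s_1$. The MMSE of $P'$ at $s_0$ is at most $\int L\dd P'$, with equality for $P'=P$. Hence no such $P'$ satisfies all of
\[
\mathcal I(P')>\mathcal I(P),\qquad \int x^2\dd P'<\int x^2\dd P,\qquad \int L\dd P'<\int L\dd P .
\]
The functional $\mathcal I$ is concave and the other two are linear. By separation in $\RR^3$, there are $\lambda_0,\lambda_1,\lambda_2\ge0$, not all zero, such that $P$ maximizes $\lambda_0\mathcal I(P')-\int(\lambda_1x^2+\lambda_2L)\dd P'$.

The relative entropy of $\mathcal N(x,t_1)$ with respect to $p_1$ is
\[
\iota(x)=-S_{t_1}(\log p_1)(x)-\tfrac12\log(2\pi et_1),
\]
which is finite. For $P_\alpha=(1-\alpha)P+\alpha\delta_x$, the value $\mathcal I(P_\alpha)$ equals $\int\iota\dd P_\alpha$ minus the relative entropy of the new output law with respect to $p_1$. The latter is $o(\alpha)$, by convexity and dominated convergence. Differentiating at $\alpha=0$ shows that
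\[
\Psi(x):=\lambda_0\iota(x)-\lambda_1x^2-\lambda_2L(x)\le\int\Psi\dd P\qquad\text{for all }x .
\]
By continuity, equality holds on the support of $P$.

\emph{Step 4: No accumulation points.} Suppose that the support has a finite accumulation point. Since $\Psi$ is entire, it is then constant.

If $\lambda_0=0$, then $L\ge0$ forces $\lambda_1=0$. So $L$ is constant, with value at most $\beta/(1+\beta s_0)<1/(1+s_0)$. The frozen estimator would then beat the MMSE of a standard Gaussian input, which is impossible.

We may therefore take $\lambda_0=1$. By (\ref{eq:ell}), the operator $S_{t_1}$ maps $\log p_1(z)+\lambda_1z^2+\lambda_2\ell(z)$ to a constant. This function is thus itself constant, and so $\log p_1$ extends to an entire function $\Phi$. The density $p_1$ is also entire, with $|p_1(z)|\le(2\pi t_1)^{-1/2}e^{|z|^2/(2t_1)}$. By the identity theorem, $p_1=e^\Phi$ on the whole plane. Hence $\operatorname{Re}\Phi(z)\le C+|z|^2/(2t_1)$, and the Borel--Carath\'eodory inequality shows that $\Phi$ is a polynomial of degree at most two. So $Z_1$ is Gaussian, and dividing characteristic functions shows that $X$ is Gaussian. This contradicts Step 2.
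\end{IEEEproof}

\section{Conclusions and Discussion}\label{sec:concl}

Each MMSE constraint costs $\sqrt{V_i\log n/n}$ nats per symbol at length $n$, and spherical superposition is optimal to this order among all inputs. The logarithm has a simple source. Decoding a layer with error probability $\eta$ requires a rate back-off of $\sqrt{V_i/n}\,Q^{-1}(\eta)$, while decoding failures raise the MMSE by $O(\eta)$. The best compromise has $\eta$ near $n^{-1/2}$. Theorem \ref{thm:structure} is what allows this trade-off to be imposed on inputs that were not designed with layers.

Several questions remain. We have not identified the term of order $1/\sqrt{n\log n}$ in Theorem \ref{thm:single}, and we do not know whether the factor $\log\log n$ is needed for $K\ge2$. The converse in Theorem \ref{thm:codes} uses the maximal error criterion, and we make no claim for average error. Theorem \ref{thm:discrete} does not give the value of $\Cp_1$, nor does it decide whether the number of mass points is finite.

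\appendix[Proof of Theorem \ref{thm:direct}]

\begin{IEEEproof}
Let $\eta=(n\log n)^{-1/2}$, so that $n\eta=\omega_n$. We design the code for the parameters $\beta_i'=\beta_i-\kappa\eta$, $0\le i<K$, with $\beta_{-1}'=1$ and $\beta_K'=0$. The constant $\kappa$ is chosen below. Primes denote the quantities (\ref{eq:param}) and (\ref{eq:Cinf}) computed from these parameters. Then $n\Cp_\infty'=n\Cp_\infty+O(\omega_n)$ and $V_i'=V_i+O(\eta)$.

\emph{Construction.} Put $\theta_i=\sqrt{\log n}$ for $i<K$ and $\theta_K=Q^{-1}(\epsilon-n^{-1/4})$. Define
\[
\pi_i=\beta'_{i-1}-\beta_i',\qquad \gamma_i=\frac n2\log\frac{b_i'}{a_i'}-\theta_i\sqrt{nV_i'},\qquad M_i=\lfloor e^{\gamma_i}/n^2\rfloor .
\]
Build a random tree with layers $0,\dots,K$. Each path $(W_0,\dots,W_{i-1})$ has $M_i$ children $W_i$. They are drawn independently and uniformly from the sphere of radius $\sqrt{n\pi_i}$ in the orthogonal complement of $W_0,\dots,W_{i-1}$. The codewords are the sums $W_0+\dots+W_K$ along the paths. They have squared norm $n$ and are almost surely distinct.

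\emph{Decoding.} A receiver that observes $y=\sqrt sX+N$, with $s\in\{s_0,\dots,s_K\}$, decodes in order the layers $i$ with $s_i\le s$. At layer $i$ it forms $z=y-\sqrt s\sum_{j<i}W_j$ from its earlier decisions and gives each child $w$ the score
\[
\ell(w,z)=\frac n2\log\frac ba-\frac b2|z-\sqrt s\,w|^2+\frac a2|z|^2,\qquad a=\frac1{1+\beta_{i-1}'s},\quad b=\frac1{1+\beta_i's}.
\]
It selects the unique child whose score exceeds $\gamma_i$, or the first child if there is no unique one. At the first wrongly decoded layer, either the true child fails this test (a miss) or a sibling passes it (a false alarm).

\emph{Misses.} By orthogonality of the layers, the true child has score $\frac n2\log(b/a)+G$, with $G$ of the form (\ref{eq:G}). If $s=s_i$, then (\ref{eq:alg}) shows that $G$ has variance exactly $nV_i'$, for every codeword. By (G4), for large $n$ the miss probability is at most $\eta/2$ when $i<K$, and at most $\epsilon-n^{-1/4}+c_0n^{-1/2}$ when $i=K$. If $s>s_i$, the mean score exceeds $\gamma_i$ by a positive multiple of $n$, because $b/a$ is strictly increasing in $s$. Chebyshev's inequality then bounds the miss probability by $C/n\le\eta/2$.

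\emph{False alarms.} Fix the ancestors and let $\bar W$ be a random child. We claim that
\begin{equation}\label{eq:shell}
\E\,e^{\ell(\bar W,z)}\le C\sqrt n\qquad\text{for every }z .
\end{equation}
Let $\tilde W$ be Gaussian with variance $\pi_i$ per dimension on the same $(n-i)$-dimensional subspace. Since $1/a=1/b+s\pi_i$ and $b>a$, Gaussian convolution gives $\E e^{\ell(\tilde W,z)}\le(b/a)^{i/2}$. Write $\tilde W=\varrho\,\Theta$, with $\Theta$ uniform on the unit sphere of the subspace. The average of $e^{\ell(\varrho\Theta,z)}$ over $\Theta$ is a function of $z$ times
\[
e^{-bs\varrho^2/2}\,\E_\Theta\cosh\big(b\sqrt s\,\varrho\ip z\Theta\big),
\]
and the last factor is nondecreasing in $\varrho$. On the event $n\pi_i\le\varrho^2\le n\pi_i+1$, this average is therefore at least $e^{-bs/2}\,\E e^{\ell(\bar W,z)}$. By Stirling's formula for the chi-square density, the event has probability at least $1/(C\sqrt n)$. This proves (\ref{eq:shell}).

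Given the ancestors, the siblings of the true child are independent of $z$. By Markov's inequality, a false alarm has probability at most $CM_i\sqrt n\,e^{-\gamma_i}\le Cn^{-3/2}$, on average over the tree. For each codeword, add the false alarm probabilities over all layers and receivers. Fix a tree with distinct codewords for which the average of this sum is $O(n^{-3/2})$, and keep the better half of the codewords. The receivers continue to use the whole tree.

For large $n$ and each retained codeword, the receiver at $s_i$ with $i<K$ decodes layers $0,\dots,i$ with error probability at most $K\eta$. The receiver at $s_K$ decodes all layers with error probability at most $\epsilon$. The size satisfies $\log M\ge\sum_i\gamma_i-O(\log n)$, which is the claimed bound.

\emph{The MMSE constraints.} At $s=s_i$ with $i<K$, let $\hat u$ be the sum of the decoded layers, and estimate $X$ by $b_i'(\hat u+\beta_i'\sqrt{s_i}\,y)$. The error is $b_i'(X-\hat u-\beta_i'\sqrt{s_i}N)$. With the true sum in place of $\hat u$, its mean square is $n\beta_i'/(1+\beta_i's_i)$. In every case the squared error is at most $8n+2s_i|N|^2$. For an event $A$ of probability at most $K\eta$ we have $\E[|N|^2\one_A]\le nK\eta+\sqrt{2nK\eta}$. Hence
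\[
m(s_i)\le\frac{\beta_i'}{1+\beta_i's_i}+C_1\eta ,
\]
where $C_1$ does not depend on $\kappa$. The derivative of $\beta\mapsto\beta/(1+\beta s_i)$ on $[0,1]$ is at least $(1+s_K)^{-2}$. The choice $\kappa=C_1(1+s_K)^2$ therefore gives (\ref{eq:constr}).

\emph{Mutual information.} For the first claim of the theorem, use the tree only for layers $0,\dots,K-1$. Choose a path uniformly, and draw $W_K$ afresh from its sphere. Fix a tree whose average false alarm probability is $O(n^{-3/2})$. Every receiver then decodes its layers below $K$ with average error probability at most $K\eta$, and (\ref{eq:constr}) follows as above.

By Fano's inequality, the mutual information between the path and the output at $s_K$ is at least $\sum_{i<K}\log M_i-O(\omega_n)$. Since $b_K'=1$, the information density of $W_K$ given the path is $\ell(W_K,z)-\log\E_{\bar W}e^{\ell(\bar W,z)}$. By (\ref{eq:shell}), its mean is at least $\frac n2\log(b_K'/a_K')-O(\log n)$. Adding the two contributions gives the stated bound on $I(s_K)$.
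\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{BS} R. Bustin and S. Shamai (Shitz), ``MMSE of `bad' codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013; arXiv:1106.1017.

\bibitem{Shamai} S. Shamai (Shitz), ``From constrained signaling to network interference alignment via an information-estimation perspective,'' \emph{IEEE Inf. Theory Soc. Newsletter}, vol. 62, Sept. 2012.

\bibitem{D1} A. Dytso, R. Bustin, D. Tuninetti, N. Devroye, H. V. Poor, and S. Shamai (Shitz), ``On communication through a Gaussian channel with an MMSE disturbance constraint,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 1, 2018; arXiv:1603.07628.

\bibitem{D2} A. Dytso, R. Bustin, D. Tuninetti, N. Devroye, H. V. Poor, and S. Shamai (Shitz), ``On the minimum mean $p$th error in Gaussian noise channels and its applications,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018; arXiv:1607.01461.

\bibitem{TSSD} D. Tuninetti, P. Sheldon, B. Smida, and N. Devroye, ``On second order rate regions for the static scalar Gaussian broadcast channel,'' arXiv:2209.15050.

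\bibitem{ST} J. Scarlett and V. Y. F. Tan, ``Second-order asymptotics for the Gaussian MAC with degraded message sets,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015; arXiv:1310.1197.

\bibitem{Tan} V. Y. F. Tan, ``Second-order asymptotics for the scalar Gaussian broadcast channel,'' arXiv:2611.01583, 2026.

\bibitem{PV} Y. Polyanskiy and S. Verd\'u, ``Empirical distribution of good channel codes with nonvanishing error probability,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.

\bibitem{FT} S. L. Fong and V. Y. F. Tan, ``A proof of the strong converse theorem for Gaussian broadcast channels via the Gaussian Poincar\'e inequality,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.

\bibitem{EM} R. Eldan and D. Mikulincer, ``Stability of the Shannon--Stam inequality via the F\"ollmer process,'' \emph{Probab. Theory Related Fields}, vol. 177, 2020.

\bibitem{GSV} D. Guo, S. Shamai (Shitz), and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, no. 4, pp. 1261--1282, 2005.

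\bibitem{BGL} D. Bakry, I. Gentil, and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{Tal} M. Talagrand, ``Transportation cost for Gaussian and other product measures,'' \emph{Geom. Funct. Anal.}, vol. 6, 1996.

\bibitem{Nag} S. V. Nagaev, ``Some limit theorems for large deviations,'' \emph{Theory Probab. Appl.}, vol. 10, 1965.

\bibitem{GWSV} D. Guo, Y. Wu, S. Shamai (Shitz), and S. Verd\'u, ``Estimation in Gaussian noise: Properties of the minimum mean-square error,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.

\bibitem{BPPS} R. Bustin, M. Payar\'o, D. P. Palomar, and S. Shamai (Shitz), ``On MMSE crossing properties and implications in parallel vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.

\bibitem{PPV} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.

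\bibitem{Smith} J. G. Smith, ``The information capacity of amplitude- and variance-constrained scalar Gaussian channels,'' \emph{Information and Control}, vol. 18, 1971.

\bibitem{WV} Y. Wu and S. Verd\'u, ``Functional properties of minimum mean-square error and mutual information,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.

\end{thebibliography}

\end{document}
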